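# Proof of the unified scaling of the optimal path length on the square lattice, with exact exponent relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean length of the optimal path between two points of a disordered lattice depends on their distance, on the size of the lattice and on the disorder strength. Villarrubia-Moreno and Córdoba-Torres proposed an ansatz for this dependence, with two exponents $\alpha$ and $\beta$ fitted to simulations. We prove it on the square lattice, in all five regimes and up to subpolynomial factors. We also show that the fractal dimension of the path fixes both exponents: $\alpha=2-d_{\rm opt}$ and $\beta=2d_{\rm opt}-2$. The length distribution has tail exponent $g_{\rm opt}=2/d_{\rm opt}$. These relations correct the accepted values $0.67$, $0.55$ and $1.55$ to $0.78$, $0.44$ and $1.64$. The theorem itself assumes no scaling hypothesis, not even the existence of $d_{\rm opt}$.

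## I. Introduction

Give the bonds of a lattice independent positive weights. The optimal path between two sites is the path of least total weight, and its length $\ell_{\rm opt}$ is its number of bonds.

In the limit of strong disorder (SD), the optimal path is the path in the minimum spanning tree (MST). When the end-to-end distance $r$ is comparable to the lattice size $L$, simulations give $\overline\ell_{\rm opt}\sim r^{d_{\rm opt}}$, with $d_{\rm opt}=1.22\pm0.01$ in dimension $D=2$ [1,2]. At a finite disorder strength $A$, this behavior ends at a length $\xi\sim A^\nu$, where $\nu$ is the correlation length exponent of percolation. Beyond $\xi$ lies the weak disorder (WD) regime, in which the length grows linearly [3–5].

For $r\ll L$ the lattice size matters. The SD length distribution then has a power-law tail, whose exponent was measured as $g_{\rm opt}=1.55\pm0.05$ [2]. Villarrubia-Moreno and Córdoba-Torres [6] combined these observations into one ansatz with five regimes. Its central case is $\overline\ell_{\rm opt}\sim r^\alpha L^\beta$, with $\alpha+\beta=d_{\rm opt}$ and $g_{\rm opt}=1+\alpha/d_{\rm opt}$. They fitted $\alpha=0.67$ and $\beta=0.55$ in $D=2$, and conjectured that $\alpha=d_{\rm opt}/D$.

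The rigorous literature has concentrated on the scaling limit of the planar MST. Aizenman, Burchard, Newman and Wilson [7] proved tightness and showed that the branches have dimension strictly between 1 and 2. Garban, Pete and Schramm [8] constructed the limit on the triangular lattice. These works do not give the dependence of $\overline\ell_{\rm opt}$ on $r$, $L$ or $A$.

Here we prove the ansatz in $D=2$ and determine its exponents in terms of $d_{\rm opt}$. Three earlier ideas enter the proof.

- For the *uniform* spanning tree, Manna, Dhar and Majumdar [9] related the law of the loop closed by an extra bond to the dimension of the branches; see also [10]. Our exponent relation is the analogue of theirs.
- The description of the large-scale MST by a few near-critical pivotal bonds comes from [8].
- The counting in Lemma 4 follows the scheme of Kesten's pattern theorem [11].

Section II defines the model and Sec. III states the scaling law. Its regimes are listed in Sec. IV and compared with earlier work in Sec. V. Section VI contains the proof, and Sec. VII the conclusions.

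## II. Model and definitions

Let $G$ be an $L_1\times L_2$ rectangle of the square lattice with free boundary, and let $L=\min\{L_1,L_2\}$. The end points $x,y$ are centered on the axis of direction $L_1$, at distance $r\le L_1/2$ from each other. Distances and diameters use the maximum norm, and $B_z(t)$ is the square of radius $t$ around $z$.

Each bond $e$ of the plane has an independent uniform *label* $U_e\in(0,1)$ and the weight $w_e=\exp\varphi(U_e)$. We assume that, for some $A\ge4$ and a fixed $C_0\ge1$,
$$
\varphi'\ge A/C_0\ \text{ on }(0,1),\qquad \varphi'\le C_0A\ \text{ on }[1/4,3/4].\tag{1}
$$
This covers the inverse, polynomial and Weibull distributions discussed in [6], and $A$ agrees with their disorder parameter up to a constant. The optimal path from $x$ to $y$ is denoted by $\gamma$. For $A=\infty$ it is the MST path.

Let $\pi_4(h)$ be the probability, in critical bond percolation, of four alternating arms from a bond to distance $h$. The width of the critical window and the disorder length are
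$$
\tau(h)=\frac{c_0}{h^2\pi_4(h)},\qquad \xi=\min\{h\ge1:\tau(h)\le1/A\},
$$
where $c_0$ is fixed so that $\tau\le1/12$. Up to constants, $\xi$ is the percolation correlation length at $p=1/2+1/A$ [12]. For $A=\infty$ we set $\xi=\infty$.

A bond $e$ is a *$t$-trunk bond* if it lies on a path of the MST of $B_e(t)$ with both ends on the boundary of that square. Define
$$
m(t)=t^2\,\mathbb P(e\text{ is a }t\text{-trunk bond}).
$$
This function depends on neither $A$ nor $G$. Finally, put
$$
\Lambda=\min\{L,\xi\},\qquad n=r+\Lambda .
$$

We write $X\lesssim Y$ if $X\le C_\varepsilon n^\varepsilon Y$ for every $\varepsilon>0$, uniformly in all parameters. We write $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. For random quantities, $X\lesssim Y$ means that the inequality holds w.o.p. for each $\varepsilon$.

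## III. Scaling law for the mean length of the optimal path

**Theorem.** *For all $r,L_1,L_2$ as above and all $A\in[4,\infty]$, the following hold.*

*(a) The mean length satisfies*
$$
\overline\ell_{\rm opt}\approx
\begin{cases}
\dfrac{r^2}{\Lambda^2}\,\dfrac{m(\Lambda)^2}{m(r)}, & r\le\Lambda,\\[3mm]
\dfrac r\Lambda\,m(\Lambda), & r\ge\Lambda .
\end{cases}\tag{2}
$$

*(b) For fixed $\delta>0$ and $r\le T\le n^{-\delta}\Lambda$,*
$$
\mathbb P(\operatorname{diam}\gamma\ge T)\approx\frac{r^2}{T^2}\,\frac{m(T)}{m(r)}.\tag{3}
$$

*(c) W.o.p., if $\operatorname{diam}\gamma\le\Lambda$, then $\ell_{\rm opt}\approx m(\operatorname{diam}\gamma)$.*

The errors depend only on $r+\Lambda$. At finite disorder, the lattice may therefore be arbitrarily large.

Taking $A=\infty$ and $L_1=L_2=2r$ in Eq. (2) gives $\overline\ell_{\rm opt}\approx m(r)$. Thus $m$ is the quantity by which the fractal dimension is usually defined.

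**Corollary.** *If $m(t)=t^{d_{\rm opt}+o(1)}$, then, up to factors $n^{o(1)}$, we have $\overline\ell_{\rm opt}=r^\alpha\Lambda^\beta$ for $r\le\Lambda$ and $\overline\ell_{\rm opt}=r\Lambda^{d_{\rm opt}-1}$ for $r\ge\Lambda$. The exponents are*
$$
\alpha=2-d_{\rm opt},\qquad \beta=2d_{\rm opt}-2,\qquad g_{\rm opt}=\frac2{d_{\rm opt}}.\tag{4}
$$

The first two relations follow from Eq. (2). For the third, (b) and (c) show that the probability of a length above $\ell$ scales as $(\ell/r^{d_{\rm opt}})^{-\alpha/d_{\rm opt}}$. By the definition of $g_{\rm opt}$, this power is $-(g_{\rm opt}-1)$.

| | $\alpha$ | $\beta$ | $g_{\rm opt}$ |
|---|---|---|---|
| Eq. (4), with $d_{\rm opt}=1.22\pm0.01$ | $0.78\pm0.01$ | $0.44\pm0.02$ | $1.64\pm0.02$ |
| Fits of Refs. [2,6] | $0.67$ | $0.55$ | $1.55\pm0.05$ |

## IV. Scaling regimes

With $\xi\sim A^\nu$, the Corollary gives the five regimes of [6].

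| Regime | Conditions | $\overline\ell_{\rm opt}$ |
|---|---|---|
| Strong disorder, SD1 | $r\ll L\ll\xi$ | $r^{2-d_{\rm opt}}L^{2d_{\rm opt}-2}$ |
| Strong disorder, SD2 | $L\ll r\ll\xi$ | $rL^{d_{\rm opt}-1}$ |
| Mixed disorder, MD1 | $r\ll\xi\ll L$ | $r^{2-d_{\rm opt}}A^{\nu(2d_{\rm opt}-2)}$ |
| Mixed disorder, MD2 | $L\ll\xi\ll r$ | $rL^{d_{\rm opt}-1}$ |
| Weak disorder, WD | $\xi\ll r,L$ | $rA^{\nu(d_{\rm opt}-1)}$ |

The shape of the lattice enters only through its smallest side. The saturation in $L$ and the crossover in $r$ occur at the same scale $\xi$, where the mean length is $A^{\nu d_{\rm opt}}$.

## V. Discussion

The relation $\alpha=2-d_{\rm opt}$ comes from planar duality. Two nearby points are joined by a tree path of size $T$ when a branch of the dual tree of size $T$ passes between them. The dual tree is again an MST, so its large branches occupy a fraction $(r/T)^{2-d_{\rm opt}}$ of the squares of side $r$. The mean length is dominated by the rare paths with $T\sim\Lambda$.

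Turning this picture into a proof requires showing that all branches of a given size have essentially the same length. It also requires showing that finite disorder changes a negligible part of each branch below the scale $\xi$.

The fitted values satisfy $\alpha+\beta=d_{\rm opt}$, but they violate $\alpha+d_{\rm opt}=2$. Given the measured $d_{\rm opt}$, they must be effective exponents. They are also not independent of each other: the values in [6] were required to reproduce the $g_{\rm opt}$ of [2], which was measured at $r=4$ and $L=256$.

By Eq. (4), the conjecture $\alpha=d_{\rm opt}/D$ holds in $D=2$ if and only if $d_{\rm opt}=4/3$. The simulations exclude that value.

## VI. Proof of the theorem

### A. Conventions and percolation estimates

We take $n$ large and write $b=\ln^2n$. Lengths are rounded when necessary, and sums over scales run over powers of two. An *$s$-square* $\Sigma$ is a square of a grid of mesh $s$, and $\lambda\Sigma$ is the concentric square $\lambda$ times larger.

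A bond is *$p$-open* if its label is at most $p$. Otherwise the bond and its dual are *$p$-closed*. We use the following known facts.

**(P1)** For $h\le H$, we have $c(H/h)^c\le\tau(h)/\tau(H)\le C(H/h)^2$ [12,13].

**(P2)** If $|p-1/2|\le\tau(h)$, rectangles of fixed shape and size $O(h)$ have open crossings with probability at least $c$, and likewise closed dual crossings. At $p=1/2-\tau(h)/2$, an $h$-square is connected to distance $kh$ with probability at most $Ce^{-ck}$. The same holds for closed dual paths at $p=1/2+\tau(h)/2$ [12,13].

**(P3)** Consider four disjoint alternating arms from a bond to distance $s\le h$. Two are $(1/2+3\tau(h))$-open, and two are dual and $(1/2-3\tau(h))$-closed. Such arms exist with probability at most $C\pi_4(s)$ ([14, Lemma 6.3]; [8, Proposition 1.3]).

A bond is *$h$-important* if its label is within $3\tau(h)$ of $1/2$ and it has the arms of (P3) up to distance $h$. This has probability at most $C/h^2$. The set of $h$-important bonds depends only on whether each label lies below, inside or above this window.

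All w.o.p. statements below hold simultaneously for all scales up to $n^2$ and all positions within distance $n^3$ of the origin. By (P2), w.o.p.:

**(E1)** Clusters at level $1/2-\tau(h)/2$ have diameter less than $bh/10$. So do closed dual clusters at level $1/2+\tau(h)/2$.

**(E2)** In a rectangle with sides at least $bh$, any two paths of diameter at least $bh$ are joined by a $(1/2+\tau(h)/2)$-open path.

Indeed, if (E2) failed, a closed dual path violating (E1) would separate the two paths.

For distinct labels $V$, a *$V$-path* is a path in the MST of some rectangle for those labels. A *tree path* is a $U$-path. Every subpath of a $V$-path minimizes the largest label among the paths with the same ends. A $V$-path remains one in every smaller rectangle that contains it. We call a path *bulk* if its distance to the boundary of its rectangle is at least its diameter.

The duals of the bonds outside the MST form the MST of the dual graph for the labels $1-V$. Hence everything we prove also holds on the dual lattice.

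Put $\eta=10C_0\ln n/A$. A *perturbation* is a labeling $V$ with $|V-U|\le\eta$, and an *$\eta$-path* is a $V$-path for some perturbation $V$.

In a rectangle of size $O(n^2)$, the path $\gamma$ is an $\eta$-path. To see this, let $Q$ join two vertices of $\gamma$ without sharing a bond with it. No label of $\gamma$ between these vertices can exceed all labels of $Q$ by $\eta$, because by Eq. (1) that bond would outweigh $Q$. After the labels on $\gamma$ are lowered by $\eta$, no bond of $\gamma$ is therefore the largest on a cycle.

### B. Important bonds and moment bounds

A path is *reduced at level $p$* if its vertices in each $p$-cluster form a single $p$-open stretch. Tree paths are reduced at every level, and inside a cluster they follow the MST of that cluster.

Any path can be reduced by erasing the loops in its sequence of clusters. The result has the same ends and visits no new cluster. Its $p$-closed bonds belong to the original path.

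**Lemma 1.** *Let $P$ be reduced at level $p$. Let $e\in P$ be $p$-closed and farther than $h$ from the boundary and from the ends of $P$. Then the two halves of $P$ alternate around $e$ with two $p$-closed dual arms that reach distance $h$.*

*Proof.* In the graph formed by $P$ and all $p$-open bonds, deleting $e$ disconnects the ends of $P$. So a dual circuit through $e$ separates them and crosses no other bond of this graph. The circuit encloses an end or reaches the boundary, so it leaves $B_e(h)$. ∎

**Lemma 2.** *Consider a tree path, or an $\eta$-path with $\eta\le\tau(h)/10$, in a rectangle with sides at least $bh$. W.o.p.:*

*(a) Its bonds farther than $bh$ from its ends are $(1/2+\tau(h))$-open.*

*(b) Its bonds farther than $2bh$ from its ends and from the boundary are $h$-important if their label exceeds $1/2-2\tau(h)$.*

*Proof.* By (E2), the parts of the path on the two sides of the bond are joined at level $1/2+\tau(h)/2$. The minimizing property then bounds the label by $1/2+\tau(h)/2+2\eta$. For (b), apply Lemma 1 to the labels $V$ at level $1/2-2\tau(h)-\eta$. For tree paths, replace $\eta$ by zero. ∎

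**Lemma 3.** *Let $\mathcal Y_s$ be translation-invariant random sets of bonds that decrease with $s$. Suppose that $\{e\in\mathcal Y_s\}$ depends only on the labels in $B_e(s)$. Let $Y(s)$ count the bonds of $\mathcal Y_s$ in an $s$-square. For integers $k\ge1$ and $\theta>2/k$,*
$$
\|Y(t)\|_k\le C_{k,\theta}\max_{s\le t}(t/s)^\theta\,[1+\mathbb EY(s)].
$$

*Proof.* Divide the square into $N^2$ squares of side $t/N$. Their counts for $\mathcal Y_{t/N}$ form a bounded number of independent families. Rosenthal's inequality [15] states that $\mathbb E(\sum Y_i)^k\le C_k[(\sum\mathbb EY_i)^k+\sum\mathbb EY_i^k]$ for independent $Y_i\ge0$. It gives
$$
\|Y(t)\|_k\le C_kN^2\,\mathbb EY(t/N)+C_kN^{2/k}\|Y(t/N)\|_k .
$$
Choose $N$ with $C_kN^{2/k}\le N^\theta/2$ and iterate. ∎

Apply this first to the bonds in the window of scale $h$ that have the arms of (P3) up to distance $s\le h$. Here $\mathbb EY(s)\le C$, and $\theta$ may be arbitrarily small. We obtain:

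**(E3)** The number of $h$-important bonds in an $h$-square is $\lesssim1$, both w.o.p. and in every moment.

Next take the trunk bonds, for which $\mathbb EY(t)=2m(t)$. Monotonicity gives $m(T)\le(T/s)^2m(s)$ for $s\le T$. Also $m(t)\ge ct$, because the tree path from the center of a square of side $10t$ to its boundary contains at least $t$ bonds that are $t$-trunk bonds. Define
$$
m_*(t)=\max_{s\le t}(t/s)^{1/2}m(s).
$$
Lemma 3 gives $\|Y(t)\|_k\le C_km_*(t)$ for all $k$. Hence:

**(E4)** W.o.p., each $t$-square contains $\lesssim m_*(t)$ $t$-trunk bonds.

If $m(t)=m_*(t)$, the Paley–Zygmund inequality also gives
$$
\mathbb P(Y(t)\ge m(t))\ge c.\tag{5}
$$

### C. All tree paths of a given size have the same length

Equation (5) says that a long branch exists with positive probability. We now show that no branch can avoid being long.

**Lemma 4.** *There are constants $c,C$ with the following property. Let $m(t)=m_*(t)$ and $H\ge Ct$. Let $P$ be the tree path of $B_z(5H)$ from $z$ to a fixed vertex at distance $4H$. Then*
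$$
\mathbb P\big(P\text{ is }(1/2+\tau(t))\text{-open and has fewer than }c\,m(t)\text{ bonds}\big)\le Ce^{-cH/t}.
$$

*Proof.* We may assume that $t$ is large, since otherwise $c\,m(t)<1$. The constants $M_1,M_2,M_3$ are chosen in Step 1. Put
$$
h=t/M_2,\quad a=t/100,\quad p_\pm=1/2\pm\tau(h),\quad p_0=1/2+\tau(t).
$$
For large $M_2$ we have $p_0\le p_+$ and $h\le a/10$.

In this proof, "cluster" and "reduced" refer to level $p_-$. A *connector* is a $p_+$-open bond that joins two different clusters. By Lemma 1:

(∗) A connector on a reduced $p_+$-open path is $h$-important if it is farther than $h$ from the ends and from the boundary.

*Step 1: good blocks.* A *block* $\mathcal B$ is an $M_1t$-square. It is *good* if the following hold.

- (G1) Some $t$-square $\Sigma$ with $8\Sigma\subset\mathcal B$ contains at least $m(t)$ $t$-trunk bonds and is surrounded in $8\Sigma\setminus4\Sigma$ by a $p_0$-closed dual circuit.
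- (G2) Every cluster meeting $9\mathcal B$ has diameter less than $a$. Every $a$-square $S\subset9\mathcal B$ is surrounded by a $p_+$-open circuit in the interior of $3S$.
- (G3) There are at most $M_3$ $h$-important bonds in $9\mathcal B$.

The two events in (G1) are independent, and each has probability at least $c$, by Eq. (5) and (P2). So (G1) is very likely if $M_1$ is large. We then make (G2) very likely by choosing $M_2$, and (G3) by choosing $M_3$ and using Markov's inequality. None of these choices depends on $t$.

Goodness depends only on the labels in $11\mathcal B$. Let $J=H/t$, and let $\mathcal G$ be the event that every path crossing $B_z(3H)\setminus B_z(2H)$ meets at least $cJ$ good blocks in that annulus. A Peierls count gives $\mathbb P(\mathcal G^c)\le Ce^{-cJ}$. From now on we consider only blocks in this annulus.

*Step 2: a good block contains a long piece.* Take a trunk bond $e$ from (G1), and cut its path at the first exits from $B_e(50a)$ in both directions. The uncut path crosses the circuit around each retained bond on both sides of that bond. So the cut path is $p_+$-open. It is also reduced, and it follows the MST of each cluster it visits.

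By (∗), either $e$ is important, or it lies on the MST path of a cluster between two important connectors. There are at most $4M_3^2$ such cluster paths. Hence one of them, $\Theta$, has at least $\ell_0=m(t)/(8M_3^2)$ bonds.

Let $\mathcal C\subset2\Sigma$ be the cluster of $\Theta$, and let $f,g$ be its two connectors. Beyond $f$ and $g$ there are two $p_+$-open tails of diameter at least $45a$. They avoid $\mathcal C$ and visit disjoint sets of clusters.

*Step 3: a detour through $\Theta$.* Suppose that $P$ is $p_0$-open and meets the good block $\mathcal B$. The dual circuit in (G1) keeps $P$ away from $\mathcal C$.

Form a graph whose vertices are the clusters meeting $3\mathcal B$, other than $\mathcal C$, and whose edges are the connectors. We claim that it contains two disjoint paths from the two clusters across $f$ and $g$ to the set of clusters visited by $P$. By Menger's theorem, it suffices to find one such path after deleting any further cluster $\mathcal C'$.

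One tail avoids $\mathcal C'$. The $a$-squares $S$ for which $3S$ meets $\mathcal C$ or $\mathcal C'$ lie in two square patches of side at most $5a$. The tail crosses the circuit of some $a$-square in $2\mathcal B$ outside these patches, and so does $P$. These two squares are joined in $3\mathcal B$ by a chain of adjacent squares that avoids the patches. Circuits of adjacent squares intersect, so the claim follows.

Stop the two paths at their first clusters on $P$. Together with $f,\Theta,g$, they form a detour between two distinct clusters of $P$. Let $\rho$ be $P$ with the part between these clusters replaced by the detour, each cluster being crossed along its MST.

The path $\rho$ is reduced and $p_+$-open, and it agrees with $P$ outside $5\mathcal B$, apart from omitting the replaced part. That part contains a label above $p_-$. By (∗), the connectors of the detour are important.

*Step 4: changing the labels.* Subtract $2\tau(h)$ from the labels of the connectors of the detour. Add $2\tau(h)$ to the label of every important bond of $9\mathcal B$ that is not on $\rho$ and has its label in $(p_-,p_+]$.

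The lowered labels are now at most $p_-$, and the raised ones exceed $p_+$. All of them remain in the window, so the set of important bonds is unchanged. Let $P'$ be the new tree path. It is $p_0$-open in the new labels, because $\rho$ is. In particular, it contains no raised bond. Clusters and connectors will still refer to the old labels.

We first show that $P'\subset\rho\cup9\mathcal B$. Otherwise some excursion $Q$ of $P'$ away from $\rho$ has a bond outside $9\mathcal B$. The labels on $Q$ were not changed. There are two cases.

- If $Q$ meets $5\mathcal B$, reduce a part of $Q$ that crosses $9\mathcal B\setminus5\mathcal B$. By (G2), the result has a connector near the boundary of $7\mathcal B$. This bond of $Q$ is important by (∗) and is not on $\rho$. So it was raised, which is impossible.
- If $Q$ avoids $5\mathcal B$, its ends $u,v$ lie on $P$. Then
$$
\max_QU<\max_{\rho[u,v]}U^{\rm new}\le\max_{P[u,v]}U .
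$$
The first inequality holds because $Q\subset P'$. The second holds because the new labels on the detour are at most $p_-$. This contradicts the minimizing property of $P$.

We next show that $\Theta\subset P'$. Reduce $P'$ with respect to the old clusters. The connectors of the result that lie in $9\mathcal B$ are important and were not raised, so they are on $\rho$. Those outside $9\mathcal B$ are on $\rho$ by the previous claim. Since $\rho$ visits each cluster only once, the reduced path must use every connector of $\rho$. Thus $f,g\in P'$.

The lowered bonds create no cycle among the old clusters. So $f,\Theta,g$ is a path of the new MST, and $P'$ contains it.

*Step 5: counting.* Call a block *heavy* if it contains at least $\ell_0$ bonds of the tree path. Let $\mathcal A_i$ be the event that this path is $p_0$-open and has at most $i$ heavy blocks. The change in Step 4 makes $\mathcal B$ heavy and creates at most 121 heavy blocks.

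The change is piecewise a translation of the labels. It is at most $3^{M_3}$-to-one, because the image determines the important bonds of $9\mathcal B$, and each of them was raised, lowered or left alone. Therefore
$$
\mathbb P(\mathcal A_i,\ \mathcal B\text{ is good and met by }P)\le3^{M_3}\,\mathbb P(\mathcal A_{i+121},\ \mathcal B\text{ is heavy}).
$$
Summing over blocks gives
$$
cJ\,\mathbb P(\mathcal A_i\cap\mathcal G)\le3^{M_3}(i+121)\,\mathbb P(\mathcal A_{i+121}).
$$
For $i\le c'J$ this implies $\mathbb P(\mathcal A_i)\le\frac12\mathbb P(\mathcal A_{i+121})+Ce^{-cJ}$. Iterating yields $\mathbb P(\mathcal A_0)\le Ce^{-c''J}$, which proves the lemma. ∎

**Proposition 5.** *For $s\le T$ we have $(T/s)\,m(s)\lesssim m(T)$. Moreover, w.o.p.:*

*(a) Every tree path has $\lesssim m(s)$ bonds in each $s$-square.*

*(b) Every bulk tree path of diameter at least $s$ has $\gtrsim m(s)$ bonds.*

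*Proof.* Let $t\le s$ attain the maximum that defines $m_*(s)$. Then $m(t)=m_*(t)$. Put $H=b^2t$.

A bulk tree path of diameter at least $30H$ has a vertex $z$ farther than $5H$ from its ends. Its part from $z$ to distance $4H$ is $(1/2+\tau(t))$-open by Lemma 2(a). By Lemma 4 and a union bound over end points, w.o.p. all such parts have at least $c\,m(t)$ bonds.

Splitting a bulk tree path of diameter $T\ge30b^2s$ into such parts shows that its length is
$$
\gtrsim(T/t)\,m(t)\ge(T/s)\,m_*(s).
$$
The bound $\gtrsim(T/s)\,m_*(s)$ extends to all $s\le T$, because decreasing $s$ by a power of $b$ changes $m_*(s)$ by at most a power of $b$. This proves (b).

The MST of a square of side $10T$ contains a bulk path of diameter $T$ made of $T$-trunk bonds. Taking expectations gives $m(T)\gtrsim(T/s)\,m_*(s)$. In particular $m\approx m_*$.

For (a), fix $s'\le s$ and consider the bonds of the path at distance of order $s'$ from the set formed by its ends and the boundary. They are $s'$-trunk bonds. Inside an $s$-square they are covered by $O(s/s')$ squares of side $s'$. By (E4), they number $\lesssim(s/s')\,m(s')\lesssim m(s)$. Sum over $s'$, treating all distances above $s$ together. ∎

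### D. Finite disorder below the disorder length

Fix $\delta>0$, put $R=n^{-\delta}\Lambda$, and assume that $R\ge1$. In this subsection all scales are at most $n^{\delta/2}R$. By (P1), there is $\delta'>0$ such that $\eta\le n^{-\delta'}\tau(h)$ at these scales. Let $K=n^\varepsilon$, where $\varepsilon$ is arbitrarily small compared with $\delta$ and $\delta'$.

An *$s$-tie* is a pair of $(s/b^2)$-important bonds within distance $s$ of each other whose labels differ by at most $2\eta$. If $s<b^2$, every bond counts as important. A point is *$s$-tainted* if it is within distance $s$ of a bond in an $s$-tie.

Given the set of important bonds, their labels are independent and uniform in the window. By (E3), an $s$-square therefore meets an $s$-tie with probability $\lesssim n^{-\delta'}$. These events have dependence range $O(s)$, and the expected number of them in a $K^{10}s$-square is at most $n^{-\delta'/2}$. So w.o.p. at most $b$ of them occur there, and we obtain:

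**(E5)** In each $K^{10}s$-square, the $s$-tainted points are covered by $\lesssim1$ squares of side $s$.

**Lemma 6.** *Let $V,V'$ be perturbations that agree on all bonds with $U_e>q$, where $q\le1/2-\tau(h)$. Let $P,P'$ be their paths between the same ends. W.o.p., these paths stay within distance $bh$ of each other, and their symmetric difference is a sum modulo 2 of cycles of diameter less than $bh$.*

*If such a cycle is farther than $3bh$ from the ends and the boundary, then its bounding box is $s$-tainted for some $s\le2bh$.*

*Proof.* Move the labels continuously from $V$ to $V'$, one at a time. The tree changes only when the two largest labels on a cycle pass each other, and it then exchanges those two bonds $f,g$. If the path changes, it changes by this cycle, with $f$ on the old path and $g$ on the new one.

One of $f,g$ is the moving bond, so the cycle is $(q+2\eta)$-open for $U$. By (E1), its diameter is less than $bh$. The clusters of the moving labels at level $q+\eta$ never change, nor does the sequence of them visited by the path. This gives the bound on the distance.

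Let the diameter of the cycle lie in $(s/2,s]$. We have $|U_f-U_g|\le2\eta$. If $s\ge b^2$, then (E1) forces both labels above $1/2-2\tau(s/b^2)$. Both bonds lie on $\eta$-paths, so they are important by Lemma 2(b). Thus they form an $s$-tie. ∎

Given an $\eta$-path $P$ with labels $V$, put $q=1/2-\tau(h)$. Let $V'=U$ on the bonds with $U_e\le q$, and $V'=V$ elsewhere. We call the resulting path $P'$ the *$h$-approximation* of $P$.

The clusters at level $q-\eta$, and the labels in them, are the same for $V'$ and $U$. So $P'$ consists of *pieces*, which are tree paths inside these clusters, separated by single bonds. Away from the ends and the boundary, the separating bonds are $h$-important by Lemma 2(b).

**Lemma 7.** *Let $\Pi$ be a path of diameter at least $2Ks_0$. Suppose that, for all $s\le s_0$, it has $\lesssim m(s)$ bonds in each $s$-square, and each subpath of diameter $s$ has $\gtrsim m(s)$ bonds. Then, for any $H\ge1$, a fraction $\lesssim1/K$ of the $H$-neighborhood of $\Pi$ is tainted at scales up to $s_0$.*

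*Proof.* Put $\mu(s)=s^2$ for $s\le H$, and $\mu(s)=H^2m(s)/m(H)$ for $s>H$. By the hypotheses, an $s$-square contains $\lesssim\mu(s)$ points of the neighborhood. By (E5), a $Ks$-square then contains $\lesssim\mu(s)$ points of it that are $s$-tainted.

If a $Ks$-square meets the neighborhood, its fivefold enlargement contains $\gtrsim K\mu(s)$ points of it. For $s\le H$ this is because it contains a band of width $s$ and length $Ks$. For $s>H$ it contains $\gtrsim K$ separated subpaths of diameter $s$, each meeting $\gtrsim m(s)/m(H)$ squares of side $H$. Sum over squares and scales. ∎

Define *$(\eta,t)$-trunk bonds* like $t$-trunk bonds, but allowing any $\eta$-path.

**Proposition 8.** *W.o.p., at the scales of this subsection:*

*(a) Every bulk $\eta$-path of diameter $T$ has $\gtrsim m(T)$ bonds.*

*(b) Every $t$-square contains $\lesssim m(t)$ $(\eta,t)$-trunk bonds. Hence every $\eta$-path has $\lesssim m(t)$ bonds in each $t$-square.*

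*Proof.* (a) Put $h=T/(Kb^2)$. If $h<1$, then $m(T)\lesssim K^2$, and the bound below is trivial. Otherwise take the $h$-approximation of the path. In it choose a subpath $\Pi$ of diameter $T/10$ at distance at least $T/10$ from the ends.

By (E3), each square of side $s_0=2bh$ meets $\lesssim1$ pieces of $\Pi$. Proposition 5 then shows that $\Pi$ satisfies the hypotheses of Lemma 7. Taking $H=1$, most bonds of $\Pi$ are untainted. By Lemma 6 they belong to the original path, whose length is therefore $\gtrsim m(s_0)\gtrsim K^{-2}m(T)$. Since $\varepsilon$ is arbitrary, (a) follows.

(b) Let $Z(t)$ be the largest number of $(\eta,t)$-trunk bonds in a $t$-square. We prove $Z(t)\le K^6m(t)$ by induction over scales. For $t<2bK$ this follows from $m(t)\ge ct$.

Otherwise put $h=t/(2bK)$. Take such a bond $e$ in a $t$-square $\Sigma$, and form the $h$-approximation of its path in $B_e(t)$.

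If $e$ belongs to the approximation, it is either important or on a piece determined by two important bonds. By (E3), there are $\lesssim K^2$ important bonds near $\Sigma$. By Proposition 5(a), this case accounts for $\lesssim K^4m(t)$ bonds.

If not, Lemma 6 shows that $e$ is $s$-tainted for some $s\le t/K$. We count these bonds for each $s$.

- If $K^{10}s>t/4$, then (E5) bounds their number by $\lesssim Z(s)\le K^6m(s)\lesssim K^5m(t)$.
- If $K^{10}s\le t/4$, consider a $K^{10}s$-square containing an $(\eta,t)$-trunk bond. By (a), its triple contains $\gtrsim m(K^{10}s)$ $(\eta,t/2)$-trunk bonds. So $\Sigma$ contains $\lesssim Z(t/2)/m(K^{10}s)$ such squares. By (E5), the number of tainted bonds is
$$
\lesssim\frac{Z(t/2)\,Z(s)}{m(K^{10}s)}\lesssim K^2m(t).
$$

Summing over $s$ gives $Z(t)\lesssim K^5m(t)$, with a bound that does not depend on the induction step. This closes the induction for large $n$, and $\varepsilon$ is arbitrary. The last assertion follows as in Proposition 5(a). ∎

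### E. Confinement of the optimal path

**Lemma 9.** *For a lattice $G$ of any size, w.o.p. $\gamma$ is covered by $\lesssim1+r/\Lambda$ squares of side $\Lambda$. This remains true if $n$ is replaced by any larger number.*

*Proof.* Let $h_0$ be the largest scale such that $\tau(s)\ge\eta$ for all $s\le h_0$, with $h_0=0$ if there is none. By (P1), $h_0\le\xi\lesssim1+h_0$.

Suppose first that $L\le h_0$, which includes the case $A=\infty$. View $G$ as a strip of width $L$. By (P2), w.o.p. there are two crossings of the strip within distance $bL$ beyond the end points, in each direction in which $G$ extends that far. The nearer one is $(1/2-\tau(L))$-open. The farther one is dual and $(1/2+\tau(L))$-closed. A single bond crossing the second outweighs the whole of the first, so $\gamma$ cannot cross the second.

Now let $L>h_0$. Put $H=10b\xi$, and let $w_c$ be the weight of the label $1/2$. We need two observations.

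First, by (E1), every path of diameter $b\xi$ contains a label above $1/2-1/A$, and hence a weight of at least $e^{-C_0}w_c$. So a path of weight $\lesssim Nw_c$ is covered by $\lesssim N$ squares of side $\xi$.

Second, consider a $(1/2+1/A)$-open path in a rectangle of size $O(H)\times O(H+r')$, where $r'\le r$. Reduce it in the plane at level $1/2-\eta$. By (E1), this moves it by less than $b\xi$. We claim that its weight is then $\lesssim(1+r'/\xi)\,w_c$.

The $(1/2-\eta)$-open bonds weigh at most $w_c$ in total. Every other bond weighs at most $e^{C_0}w_c$. By Lemma 1, such a bond is $s$-important, where $s$ is of the order of the smaller of $h_0$ and its distance to the ends. By (E3), there are $\lesssim1+r'/\xi$ of them. If $h_0=0$, then $\xi\lesssim1$, and we simply count all nearby bonds. This proves the claim.

If $L\ge20H$, take the initial part of $\gamma$ until it leaves $B_x(H)$, and its final part after it last enters $B_y(H)$. If there are no such parts, we are done. By (E2), they are joined by a $(1/2+1/A)$-open path in the $H$-neighborhood of the segment $xy$. Its reduction lies in $G$. So the part of $\gamma$ between them has weight $\lesssim(1+r/\xi)\,w_c$, and the first observation applies.

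If $h_0<L<20H$, then $L\approx\xi$. W.o.p., within distance $bH$ beyond the end points in each direction, some square of side $100H$ centered on the strip has a $1/2$-open transversal crossing. Its reduction still cuts the strip and has weight $\lesssim w_c$. Any excursion of $\gamma$ beyond it therefore has weight $\lesssim w_c$, and hence diameter $\lesssim\xi$. ∎

Apply the lemma with $2^jn$ in place of $n$. It shows that $\gamma$ leaves $B_x((2^jn)^2)$ with probability $O((2^jn)^{-k})$ for every $k$. Cutting $G$ down to size $O(n^2)$ thus changes means and probabilities negligibly, and it leaves $\Lambda$ unchanged. We do so from now on. Then $\gamma$ is an $\eta$-path, and the failure of w.o.p. events contributes nothing to the estimates.

### F. The diameter of the optimal path

We now prove Eq. (3) for $r\le T\le R$.

*Upper bound.* We may assume $T\ge16r$. Let $\gamma$ be a $V$-path of diameter at least $T$. It lies in the union of the $V$-paths that join consecutive sites of the segment $xy$. So some bond $e$ of this segment lies outside the tree and closes a cycle that reaches distance $T/2-r$.

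Deleting the dual of $e$ splits the dual tree into the faces inside this cycle and those outside it. The first part reaches distance $T/4$, and the second contains the outer face. Hence the dual of $e$ is an $(\eta,T/4)$-trunk bond.

By Proposition 8(a), an $r$-square containing such a bond has $\gtrsim m(r)$ $(\eta,T/8)$-trunk bonds in its triple. By Proposition 8(b), a $T$-square contains $\lesssim m(T)/m(r)$ such $r$-squares. Translation invariance gives the upper bound in Eq. (3).

For the lower bound we need to know that a branch separates many pairs of points at distance exactly $r$.

**Lemma 10.** *Let $H=b^2r$. W.o.p. the following holds for every $1/2$-open tree path $\Theta$ and every $z\in\Theta$ farther than $10H$ from its ends and from the boundary. The square $B_z(5H)$ contains at least $r^2$ pairs of faces joined by a horizontal or vertical segment of length $r$ that crosses $\Theta$ an odd number of times.*

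*Proof.* Color the faces of $B_z(5H)$ with two colors, changing color across the bonds of $\Theta$. This is consistent because the ends of $\Theta$ lie outside the square.

Some subpath $\Theta_1\subset B_z(2H)$ crosses a strip of width $H$, say from bottom to top. Divide the strip into bands of height $20r$. In each band, choose a leftmost vertex $z_i$ of $\Theta_1$ within the central sub-band of height $r$.

Let $E_i$ be the event that a dual circuit in $B_{z_i}(8r)\setminus B_{z_i}(4r)$ surrounds $z_i$ and crosses only bonds that are $1/2$-closed or belong to $\Theta_1$. For a fixed path $\Theta_1$, these events are independent and have probability at least $c$. They are increasing in the labels off $\Theta_1$.

The event that $\Theta_1$ is a tree path of $B_z(3H)$ is also increasing in those labels. By Harris's inequality [16], given this event, all the $E_i$ fail with probability at most $e^{-cb^2}$. For fixed ends, different paths $\Theta_1$ give disjoint events. Summing over the paths, their ends and $z$, we find that w.o.p. some $E_i$ occurs.

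On $E_i$, the rest of $\Theta$ cannot enter $B_{z_i}(4r)$. So the $r\times r$ square of faces just to the left of $z_i$ in its sub-band has a single color, that of the left side of $\Theta_1$. In the same way we find an $r\times r$ square with the color of the right side.

Each of the $r^2$ cosets of $r\mathbb Z^2$ has one face in each of the two squares. A path of steps of length $r$ between these faces must change color at some step. ∎

*Lower bound.* Put $h=KT$ and work in the dual lattice. To simplify notation, write $U$ for the dual labels. Take a square of side $200bh$ and its tree path from the center to a corner.

By (E3) and $\eta\le n^{-\delta'}\tau(h)$, there is a level $q\in(1/2-3\tau(h)/2,\ 1/2-\tau(h))$ such that no $h$-important bond of the square has its label in $(q-3\eta,q]$. By Lemma 2(b) and (E3), the path has a maximal $q$-open stretch $\Theta$ of diameter $\gtrsim h$, farther than $10bh$ from the ends and the boundary. By the choice of $q$, all labels of $\Theta$ are at most $q-3\eta$.

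With probability $1-o(1)$, the square contains no $s$-tie with $h/K^2<s\le2bh$. Indeed, the failure probability is $\lesssim K^4n^{-\delta'}$. Assume that there is none.

By Proposition 5, the $5H$-neighborhood of $\Theta$ has $\lesssim H^2m(h)/m(H)$ points. Also by Proposition 5, $\Theta$ has $\gtrsim m(h)/m(H)$ points $z$ with disjoint squares $B_z(5H)$, all farther than $T+10H$ from its ends. Lemma 10 then gives
$$
\gtrsim r^2\,m(h)/m(r)\tag{6}
$$
pairs at distance $r$ whose segment crosses $\Theta$ an odd number of times. Up to subpolynomial factors, this is the size of the whole neighborhood. By Lemma 7, the bound (6) remains valid if we keep only the pairs with both points untainted.

Now let $W$ be any perturbation. Apply Lemma 6 with $V=U$, and with $V'$ equal to $W$ on the bonds with $U_e\le q-\eta$ and to $U$ elsewhere. The $q$-clusters do not change. So $\Theta$ is replaced by a path $\Theta'$ with the same ends, and the two differ by cycles inside the $q$-cluster of $\Theta$.

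The $V'$-labels of $\Theta'$ are at most $q-2\eta$, since this is true of $\Theta$. Up to that level, $V'$ and $W$ have the same open bonds and the same labels. Thus $\Theta'$ lies in the MST of a $W$-cluster of diameter less than $bh$. It consequently lies in the dual $W$-tree of every lattice that contains this cluster in its interior.

A cycle crosses a segment an odd number of times only if it encloses one of the end points. By Lemma 6, that point would be tainted. Therefore the segment of each retained pair also crosses $\Theta'$ an odd number of times.

Call a pair *separated* if, for every $W$, such a path $\Theta'$ exists within distance $3bh$ of the pair, with both ends farther than $T$ from it. This event is translation invariant. By the count (6) and the symmetry between the axes,
$$
\mathbb P(x,y\text{ are separated})\gtrsim\frac{r^2\,m(h)}{h^2\,m(r)}\gtrsim K^{-2}\,\frac{r^2\,m(T)}{T^2\,m(r)}.
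$$

Suppose that $x,y$ are separated, and choose the perturbation for which $\gamma$ lies in the MST. Then $\gamma$ does not cross $\Theta'$. So the closed curve formed by $\gamma$ and the segment $xy$ crosses $\Theta'$ an odd number of times, and it encloses an end of $\Theta'$. Hence $\operatorname{diam}\gamma\ge T$. Since $\varepsilon$ is arbitrary, part (b) of the Theorem is proved.

### G. The mean length

If $R<1$, then $\Lambda<n^\delta$. Lemma 9 and the bound $\ell_{\rm opt}\ge r$ then give parts (a) and (c) up to factors $n^{O(\delta)}$. So assume $R\ge1$.

Let $T=\operatorname{diam}\gamma\le\Lambda$. The point $x$ is at distance at least $L/4$ from the boundary, so the initial part of $\gamma$ up to distance $\min\{T,R\}/4$ is bulk. Proposition 8 gives $\ell_{\rm opt}\approx m(T)$ for $T\le R$. For $R<T\le\Lambda$ it gives the same up to factors $n^{O(\delta)}$. Since $\delta$ is arbitrary, this proves (c).

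For every $r$, Lemma 9 and Proposition 8(b) give, w.o.p.,
$$
\ell_{\rm opt}\lesssim n^{2\delta}(1+r/\Lambda)\,m(R).\tag{7}
$$

*Case $r\le R$.* Equation (3) at $T=R$ and Proposition 8(a) give
$$
\overline\ell_{\rm opt}\gtrsim\frac{r^2\,m(R)^2}{R^2\,m(r)}.
$$
For the upper bound, decompose according to the diameter of $\gamma$, and use Eq. (7) for diameters above $R$:
$$
\overline\ell_{\rm opt}\lesssim n^{2\delta}\sum_{r\le T\le R}\frac{r^2\,m(T)^2}{T^2\,m(r)}\lesssim n^{2\delta}\,\frac{r^2\,m(R)^2}{R^2\,m(r)}.
$$
The last step uses $m(T)/T\lesssim m(R)/R$.

*Case $r\ge R$.* The upper bound is Eq. (7). For the lower bound, split $\gamma$ into $\gtrsim r/R$ subpaths of diameter $R$, and put $h=R/b^3$. If $h<1$, then $m(R)\lesssim1$ and there is nothing to prove.

Otherwise, by Lemma 2(a), each subpath contains a $(1/2+\tau(h))$-open part of diameter $R/10$. By (P2), w.o.p. the boundary layer of width $3h$ is blocked, in every stretch of length $bh$, by a $(1/2+\tau(h))$-closed dual path. So this part cannot stay in the layer, and it contains a bulk path of diameter $h$. Proposition 8(a) now gives
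$$
\ell_{\rm opt}\gtrsim(r/R)\,m(h)\gtrsim(r/R)\,m(R).
$$

Replacing $R$ by $\Lambda$ changes these bounds by factors $n^{O(\delta)}$. For $R\le r\le\Lambda$, the two lines of Eq. (2) agree up to such factors. Since $\delta$ is arbitrary, part (a) follows. ∎

## VII. Conclusions and further work

On the square lattice, the dependence of the mean optimal path length on distance, geometry and disorder is governed by the single function $m$ and the single cutoff $\Lambda=\min\{L,\xi\}$. This proves the two-dimensional ansatz of [6] at the level of exponents, and it reduces $\alpha$, $\beta$ and $g_{\rm opt}$ to $d_{\rm opt}$.

The estimates hold up to subpolynomial factors, so they do not determine the shapes of the crossover functions. We have not proved that $d_{\rm opt}$ and $\nu$ exist on the square lattice. The Theorem does not need them, but its translation into power laws does.

Our proof is specific to the plane. In higher dimensions, the role of the dual branches should be played by watersheds, which suggests $\alpha=D-d_{\rm w}$, where $d_{\rm w}$ is the watershed dimension. The estimate $d_{\rm w}=2.487\pm0.003$ in $D=3$ [17] would give $\alpha\simeq0.51$, close to the value $0.53$ fitted in [6]. This extension remains a conjecture.
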